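\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem-intro}{Theorem~\ref{thm:main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{question}[lemma]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}(\mathcal{U})}
\newcommand{\Vm}{\mathcal{V}^\mathrm{m}(\mathcal{U})}
\newcommand{\Pfin}{\mathcal{P}^\mathrm{fin}(X)}
\newcommand{\vr}{\mathrm{VR}(X;r)}
\newcommand{\vrm}{\mathrm{VR}^\mathrm{m}(X;r)}
\newcommand{\cech}{\mathrm{\check{C}}(X;r)}
\newcommand{\cechm}{\mathrm{\check{C}}^\mathrm{m}(X;r)}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\supp}{\mathrm{supp}}

\title{Vietoris thickenings and complexes are homotopy equivalent}
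\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the Vietoris complex $\V$ of an open cover $\cU$ of a metric space $X$ with the Vietoris metric thickening $\Vm$.
Adams, Frick, and Virk proved that these spaces have isomorphic homotopy groups when $X$ is separable and $\cU$ is uniformly bounded.
We give a short and elementary proof by writing down a homotopy inverse to the natural bijection $\V\to\Vm$.
The argument consists of the pigeonhole principle, one partition of unity, and two straight-line homotopies.
It needs neither separability nor boundedness.
In particular, the open Vietoris--Rips and \v{C}ech complexes of any metric space are homotopy equivalent to their metric thickenings.
\end{abstract}

\maketitle

\section{Introduction}

When a simplicial complex is built on the points of a metric space $X$, does its shape depend on whether the vertices are allowed to move?
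In the Vietoris--Rips complex $\vr$ and the \v{C}ech complex $\cech$, which topological data analysis uses to describe $X$ at a scale $r>0$, the vertices form a discrete set.
A path can shift weight from one vertex to another, but it cannot slide a vertex through $X$.
The metric thickenings $\vrm$ and $\cechm$ of Adamaszek, Adams, and Frick~\cite{AAF} permit both motions: a point of the complex is read as a probability measure on $X$, and distances are measured by optimal transport.
To move results between the two models, one needs to know that they have the same topological invariants.

The natural setting for this comparison is an open cover $\cU$ of $X$.
The finite subsets of members of $\cU$ are the simplices of the \emph{Vietoris complex} $\V$, and the probability measures on these subsets are the points of the \emph{Vietoris metric thickening} $\Vm$.
Adams, Frick, and Virk~\cite[Theorem~1]{AFV} proved that $\V$ and $\Vm$ have isomorphic homotopy groups if $X$ is separable and the diameters of the sets in $\cU$ are uniformly bounded.
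For each $n$ they construct an open cover of $\Vm$ whose intersections of at most $n$ sets are empty or contractible.
They prove that $\Vm$ is separable and locally contractible, and then apply Nag\'orko's nerve theorem~\cite{Nagorko} and Dowker duality~\cite{DowkerRelations}.

Gillespie~\cite{Gillespie} simplified these covers, removed separability, and showed that the natural bijection $\V\to\Vm$ is a weak homotopy equivalence.
His proof deforms a map from a cube by induction over the skeleta of a Freudenthal--Kuhn triangulation.
It relies on the pumping lemma of~\cite{AFV} and on Dowker's comparison of the weak and metric topologies of a complex~\cite{DowkerMetric}.
Adams, Karassev, and Virk~\cite{AKV} combined Gillespie's theorem with local contractibility, dimension theory, and Whitehead's theorem to obtain a homotopy equivalence when $X$ is a finite-dimensional Polish space.
Both papers keep the uniform bound on $\cU$.

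In this paper we prove the theorem of Adams, Frick, and Virk in all dimensions at once, by giving a formula for a homotopy inverse.
None of the results above is used.
The proof rests on two textbook facts: metric spaces admit partitions of unity, and the continuity of a homotopy on a simplicial complex can be checked one simplex at a time.
The direct route also gives a stronger statement.

\begin{theorem-intro}
For every open cover $\cU$ of a metric space $X$, the natural bijection $j\colon\V\to\Vm$ is a homotopy equivalence.
In particular, $j$ induces a bijection on path components, and isomorphisms $\pi_k(\V)\cong\pi_k(\Vm)$ for every $k$ and every basepoint.
\end{theorem-intro}

The cover by open sets of diameter less than $r$ gives $\vr\simeq\vrm$, and the cover by open balls of radius $r$ gives $\cech\simeq\cechm$.
Theorem~\ref{thm:main} answers Questions~7.1, 7.2, and~7.4 of~\cite{AFV} affirmatively.
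The homotopy equivalence for general $X$ is left open in~\cite{AKV}, and we know of no earlier proof.

Several ideas in the proof are borrowed.
Reweighting a measure by a Lipschitz function is the pumping construction of~\cite[Lemma~4.3]{AFV}, and following it with a second straight-line homotopy is how local contractibility is proved in~\cite[Theorem~2]{AFV}.
Building an inverse from a locally finite partition of unity follows Dowker~\cite{DowkerMetric} and Milnor~\cite{Milnor}.
Partitions of unity are also used in~\cite{AMMW} to compare thickenings with complexes up to a small change of scale.
The ingredient we add is a rule for selecting one atom from each measure, which makes the local homotopies compatible with each other.

Section~\ref{sec:prelim} fixes notation and gives a test for continuity.
We select the atoms in Section~\ref{sec:selection}, use them to build an open cover of $\Vm$ in Section~\ref{sec:cover}, and prove Theorem~\ref{thm:main} in Section~\ref{sec:main}.
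Two remaining questions appear in Section~\ref{sec:conclusion}.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $(X,d)$ is a metric space and $\cU$ is an open cover of $X$.
Everything in this section is standard.

\subsection*{Metric spaces and partitions of unity}

We write $B(x;r)$ for an open ball in $X$, and $d(x,F)$ for the distance from $x$ to a nonempty set $F\subseteq X$.
The function $d(\cdot,F)$ is $1$-Lipschitz.

Every open cover $\{W_\alpha\}$ of a metric space $Z$ has a \emph{subordinate partition of unity}~\cite[Theorems~41.4 and~41.7]{Munkres}.
This is a family of continuous functions $\psi_\alpha\colon Z\to[0,1]$ with sum $1$, such that the closure of $\{\psi_\alpha>0\}$ lies in $W_\alpha$, and such that each point has a neighborhood on which all but finitely many $\psi_\alpha$ vanish.
It follows that all but finitely many $\psi_\alpha$ vanish on any given compact set.

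\subsection*{Optimal transport}

Let $\Pfin$ denote the set of finitely supported probability measures $\mu=\sum_x\mu(x)\delta_x$ on $X$.
The points of $\supp(\mu)=\{x\mid\mu(x)>0\}$ are the \emph{atoms} of $\mu$.
We give $\Pfin$ the $1$-Wasserstein metric
\[d_W(\mu,\nu)=\inf_\gamma\sum_{x,y}\gamma(x,y)\,d(x,y),\]
where $\gamma$ runs over the probability measures on $\supp(\mu)\times\supp(\nu)$ with marginals $\mu$ and $\nu$.
For any such $\gamma$ we have $\int f\,d\mu-\int f\,d\nu=\sum_{x,y}\gamma(x,y)(f(x)-f(y))$, and so
\begin{equation}
\label{eq:lip}
\left|\int f\,d\mu-\int f\,d\nu\right|\le L\,d_W(\mu,\nu)\quad\text{for every $L$-Lipschitz }f\colon X\to\R.
\end{equation}

For a finite set $F\subseteq X$, the measures supported in $F$ form a simplex $M_F$, on which $d_W$ induces the Euclidean topology.
Indeed, leaving common mass in place gives $d_W(\mu,\nu)\le\diam(F)\sum_x|\mu(x)-\nu(x)|$ on $M_F$, and a continuous bijection from a compact space to a metric space is a homeomorphism.

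The following converse to~\eqref{eq:lip} is well known; compare~\cite[Theorem~6.9]{Villani}.

\begin{lemma}[Continuity test]
\label{lem:test}
A function $h$ from a metric space to $\Pfin$ is continuous if $z\mapsto\int f\,d(h(z))$ is continuous for every Lipschitz $f\colon X\to\R$.
\end{lemma}

\begin{proof}
Suppose $\int f\,d\nu_n\to\int f\,d\mu$ for every Lipschitz $f$; we must show $\nu_n\to\mu$.
Let $F=\supp(\mu)$, and form $\nu_n'\in M_F$ by moving each atom of $\nu_n$ to a nearest point of $F$.
Then $d_W(\nu_n,\nu_n')\le\int d(\cdot,F)\,d\nu_n\to0$.
Choose $\rho>0$ so that distinct points of $F$ are at least $2\rho$ apart.
For $x\in F$, all atoms in $B(x;\rho)$ are moved to $x$, so
\[\nu_n'(x)\ge\int\max\bigl(0,1-d(\cdot,x)/\rho\bigr)\,d\nu_n\longrightarrow\mu(x).\]
Since $\nu_n'$ and $\mu$ both have total mass $1$, this forces $\nu_n'(x)\to\mu(x)$ for all $x\in F$.
Hence $\nu_n'\to\mu$, and so $\nu_n\to\mu$.
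\end{proof}

\subsection*{Vietoris complexes and metric thickenings}

Reading barycentric coordinates as masses, we regard the geometric realization $\V$ and the thickening $\Vm$ as two topologies on the set
\[\{\mu\in\Pfin\mid\supp(\mu)\subseteq U\text{ for some }U\in\cU\}.\]
The natural bijection $j\colon\V\to\Vm$ is then the identity function.
The thickening $\Vm$ carries the metric $d_W$.
The complex $\V$ carries the CW topology, so a function on $\V$ is continuous if it is continuous on each closed simplex $M_\sigma$.
In particular, $j$ is continuous.
Likewise, a function on $\V\times[0,1]$ is continuous if it is continuous on each $M_\sigma\times[0,1]$; see~\cite[Theorem~A.6]{Hatcher}.

For a finite set $F\subseteq X$, the finite subcomplex $\V\cap M_F$ inherits the Euclidean topology from both $\V$ and $\Vm$.
Therefore
\begin{equation}
\label{eq:finite}
\text{a continuous map into $\Vm$ with image in $M_F$, for $F$ finite, is continuous into $\V$.}
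\end{equation}

\section{A choice of atom that stays near the support}
\label{sec:selection}

We want to select an atom $c(\nu)$ of each measure $\nu$, so that $c(\nu)$ is close to $\supp(\mu)$ whenever $\nu$ is close enough to $\mu$.
We do not ask that $c$ be continuous.

The heaviest atom does not work.
On $X=\R$, let $\nu_n$ put mass $1/n$ at the point $1$ and spread the remaining mass evenly over $n$ points of $[0,1/n]$.
Then $\nu_n\to\delta_0$, while the heaviest atom stays at $1$.
Instead we take a heaviest cluster of atoms, then a heaviest smaller cluster inside it, and so on.

\begin{lemma}[Selection lemma]
\label{lem:selection}
There is a function $c\colon\Pfin\to X$ with $c(\nu)\in\supp(\nu)$ for all $\nu$, such that for each $\mu\in\Pfin$ we have $d(c(\nu),\supp(\mu))\to0$ as $\nu\to\mu$.
\end{lemma}

\begin{proof}
Given $\nu$, let $S_0=\supp(\nu)$.
For $i\ge1$, choose $S_i$ to have the largest $\nu$-mass among the subsets of $S_{i-1}$ of diameter at most $2/i$.
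These sets are finite, nonempty, and nested, so they have a common point, which we call $c(\nu)$.

Let $\mu$ have support $F$ of size $k$, and let $n\ge1$.
We show that
\[d_W(\mu,\nu)<\frac{1}{n(k+1)^n}\quad\text{implies}\quad d(c(\nu),F)<\frac3n.\]
The space $X$ is covered by $k+1$ sets: the balls $B(x;1/n)$ for $x\in F$, and the remainder $R=\{y\mid d(y,F)\ge1/n\}$.
By~\eqref{eq:lip},
\[\nu(R)\le n\int d(\cdot,F)\,d\nu\le n\,d_W(\mu,\nu)<(k+1)^{-n}.\]

We claim that $\nu(S_i)\ge(k+1)^{-i}$ for $0\le i\le n$.
This is clear for $i=0$.
If it holds for $i-1$, then one of the $k+1$ sets meets $S_{i-1}$ in a set of mass at least $(k+1)^{-i}$.
It cannot be $R$, which is too light.
So it is a ball, of diameter at most $2/n\le2/i$, and the claim for $i$ follows from the choice of $S_i$.

In particular $\nu(S_n)>\nu(R)$, so $S_n$ contains a point $y$ with $d(y,F)<1/n$.
Since $c(\nu)\in S_n$ and $\diam(S_n)\le2/n$, we get $d(c(\nu),F)<3/n$.
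\end{proof}

\section{An open cover, labeled by balls}
\label{sec:cover}

We now place a small ball around each selected atom.
For $\mu\in\Vm$, choose $U_\mu\in\cU$ containing $\supp(\mu)$.
As $U_\mu$ is open and $\supp(\mu)$ is finite, $U_\mu$ contains all points within some positive distance of $\supp(\mu)$.
By Lemma~\ref{lem:selection} we can therefore choose $r_\mu>0$ so small that
\begin{equation}
\label{eq:radius}
B(c(\lambda);r_\mu)\subseteq U_\mu\quad\text{whenever }d_W(\lambda,\mu)<2r_\mu.
\end{equation}
Let $B_\mu=B(c(\mu);r_\mu)$, and let $\phi_\mu=\max\bigl(0,r_\mu-d(\cdot,c(\mu))\bigr)$.
This function is $1$-Lipschitz, and is positive exactly on $B_\mu$.
Define
\[W_\mu=\Bigl\{\nu\in\Vm\Bigm| d_W(\nu,\mu)<r_\mu\text{ and }\int\phi_\mu\,d\nu>0\Bigr\}.\]

\begin{proposition}
\label{prop:cover}
The sets $W_\mu$ form an open cover of $\Vm$.
If $W_{\mu_0}\cap\ldots\cap W_{\mu_m}\neq\emptyset$, then $B_{\mu_0}\cup\ldots\cup B_{\mu_m}$ lies in a single member of $\cU$.
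\end{proposition}

\begin{proof}
The set $W_\mu$ is open by~\eqref{eq:lip}, and it contains $\mu$ because $c(\mu)$ is an atom of $\mu$.
For the second statement we use the usual star-refinement trick: let $\mu$ be one of $\mu_0,\ldots,\mu_m$ for which $r_\mu$ is largest.
For each $i$ we have $d_W(\mu_i,\mu)<r_{\mu_i}+r_\mu\le2r_\mu$, so~\eqref{eq:radius} gives $B_{\mu_i}\subseteq B(c(\mu_i);r_\mu)\subseteq U_\mu$.
\end{proof}

\section{Vietoris thickenings and complexes are homotopy equivalent}
\label{sec:main}

A measure in $W_\mu$ can first be concentrated on the ball $B_\mu$, and then moved to the center of that ball.
Proposition~\ref{prop:cover} lets us average these motions without leaving $\Vm$.

\begin{theorem}
\label{thm:main}
For every open cover $\cU$ of a metric space $X$, the natural bijection $j\colon\V\to\Vm$ is a homotopy equivalence.
In particular, $j$ induces a bijection on path components, and isomorphisms $\pi_k(\V)\cong\pi_k(\Vm)$ for every $k$ and every basepoint.
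\end{theorem}

\begin{proof}
Let $\{\psi_\mu\}$ be a partition of unity on $\Vm$ subordinate to $\{W_\mu\}$.
For $\nu\in\Vm$, define two probability measures
\[
p(\nu)=\sum_\mu\psi_\mu(\nu)\,\frac{\phi_\mu\nu}{\int\phi_\mu\,d\nu}
\qquad\text{and}\qquad
g(\nu)=\sum_\mu\psi_\mu(\nu)\,\delta_{c(\mu)}.
\]
Here $\phi_\mu\nu=\sum_x\phi_\mu(x)\nu(x)\delta_x$, and the sums run over the finitely many $\mu$ with $\psi_\mu(\nu)>0$.
For these $\mu$ we have $\nu\in W_\mu$, so the denominators are positive.

The segment from $\nu$ to $p(\nu)$ lies in $\Vm$, because $\supp(p(\nu))\subseteq\supp(\nu)$.
The segment from $p(\nu)$ to $g(\nu)$ also lies in $\Vm$: both ends are supported in the union of the balls $B_\mu$ with $\psi_\mu(\nu)>0$, and this union lies in a member of $\cU$ by Proposition~\ref{prop:cover}.
Traversing the two segments in turn, we set
\[
H(\nu,t)=
\begin{cases}
(1-2t)\,\nu+2t\,p(\nu)&\text{for }0\le t\le\frac12,\\[2pt]
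(2-2t)\,p(\nu)+(2t-1)\,g(\nu)&\text{for }\frac12\le t\le1.
\end{cases}
\]
Lemma~\ref{lem:continuity} below checks that $g\colon\Vm\to\V$ is continuous, and that $H$ is continuous in both topologies.
On $\Vm$, then, $H$ is a homotopy from the identity to $j\circ g$, and on $\V$ it is a homotopy from the identity to $g\circ j$.
So $g$ is a homotopy inverse of $j$.
\end{proof}

Only the continuity of these formulas is left to verify.

\begin{lemma}
\label{lem:continuity}
The following maps are continuous:
\begin{enumerate}
\item[(a)] $H\colon\Vm\times[0,1]\to\Vm$,
\item[(b)] $g\colon\Vm\to\V$, and
\item[(c)] $H\colon\V\times[0,1]\to\V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $f\colon X\to\R$ be $L$-Lipschitz.
The product $f\phi_\mu$ is Lipschitz, since it vanishes outside $B_\mu$, and since for $x\in B_\mu$ and $y\in X$ we have
\begin{align*}
|f(x)\phi_\mu(x)-f(y)\phi_\mu(y)|
&\le|f(x)|\,|\phi_\mu(x)-\phi_\mu(y)|+\phi_\mu(y)\,|f(x)-f(y)|\\
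&\le\bigl(|f(c(\mu))|+2Lr_\mu\bigr)\,d(x,y).
\end{align*}
Now
\[
\int f\,d(p(\nu))=\sum_\mu\psi_\mu(\nu)\,\frac{\int f\phi_\mu\,d\nu}{\int\phi_\mu\,d\nu}
\qquad\text{and}\qquad
\int f\,d(g(\nu))=\sum_\mu\psi_\mu(\nu)\,f(c(\mu)).
\]
In each sum, the term indexed by $\mu$ is continuous on the open set $W_\mu$ by~\eqref{eq:lip}, and is zero outside a closed subset of $\Vm$ contained in $W_\mu$.
It is therefore continuous on $\Vm$.
The sums are locally finite, so they are continuous in $\nu$, as is $\int f\,d\nu$.
Hence $\int f\,d(H(\nu,t))$ is continuous in $(\nu,t)$, and Lemma~\ref{lem:test} applies.

(b) By (a), the map $g=H(\cdot,1)$ is continuous into $\Vm$.
Each point of $\Vm$ has a neighborhood on which only finitely many $\psi_\mu$ are nonzero.
There $g$ takes values in $M_F$, where $F$ is the finite set of the corresponding points $c(\mu)$.
By~\eqref{eq:finite}, $g$ is continuous into $\V$ on this neighborhood.

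(c) A closed simplex $M_\sigma$ is compact in $\Vm$, so only finitely many $\psi_\mu$ are nonzero on it.
Let $F$ consist of $\sigma$ and the corresponding points $c(\mu)$.
Since $\supp(p(\nu))\subseteq\supp(\nu)$, the map $H$ sends $M_\sigma\times[0,1]$ into $M_F$.
By (a) and~\eqref{eq:finite}, this restriction is continuous into $\V$.
As $\sigma$ was arbitrary, (c) follows.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We close with two questions that the argument above does not settle.

Theorem~\ref{thm:main} shows that $\Vm$ always has the homotopy type of a CW complex.
Being an absolute neighborhood retract is a stronger property, and it is local.
Our homotopy $H$ can move a measure a long way, so it does not establish this property.
The following question is raised in~\cite{AKV}, where it is answered affirmatively for finite-dimensional Polish spaces.

\begin{question}
Is $\vrm$ an absolute neighborhood retract for every metric space $X$ and every $r>0$?
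\end{question}

Finiteness of supports enters our proof in the continuity test, in the selection lemma, and in the choice of the radii $r_\mu$.
Adams, Frick, and Virk ask what happens without it~\cite[Question~7.6]{AFV}, and the same can be asked here.

\begin{question}
For which classes of infinitely supported measures is the corresponding thickening of $\cU$ still homotopy equivalent to $\V$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AAF}
M.~Adamaszek, H.~Adams, and F.~Frick.
Metric reconstruction via optimal transport.
\emph{SIAM J. Appl. Algebra Geom.}, 2(4):597--619, 2018.

\bibitem{AFV}
H.~Adams, F.~Frick, and \v{Z}.~Virk.
Vietoris thickenings and complexes have isomorphic homotopy groups.
arXiv:2206.08812, 2022.

\bibitem{AKV}
H.~Adams, A.~Karassev, and \v{Z}.~Virk.
Vietoris thickenings and complexes of manifolds are homotopy equivalent.
arXiv:2512.23108, 2025.

\bibitem{AMMW}
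H.~Adams, F.~M\'emoli, M.~Moy, and Q.~Wang.
The persistent topology of optimal transport based metric thickenings.
\emph{Algebr. Geom. Topol.}, 24(1):393--447, 2024.

\bibitem{DowkerRelations}
C.~H. Dowker.
Homology groups of relations.
\emph{Ann. of Math.}, 56:84--95, 1952.

\bibitem{DowkerMetric}
C.~H. Dowker.
Topology of metric complexes.
\emph{Amer. J. Math.}, 74:555--577, 1952.

\bibitem{Gillespie}
P.~Gillespie.
Vietoris thickenings and complexes are weakly homotopy equivalent.
\emph{J. Appl. Comput. Topol.}, 8(1):35--53, 2024.
arXiv:2303.01019.

\bibitem{Hatcher}
A.~Hatcher.
\emph{Algebraic Topology}.
Cambridge University Press, 2002.

\bibitem{Milnor}
J.~Milnor.
On spaces having the homotopy type of a CW-complex.
\emph{Trans. Amer. Math. Soc.}, 90:272--280, 1959.

\bibitem{Munkres}
J.~R. Munkres.
\emph{Topology}.
Prentice Hall, second edition, 2000.

\bibitem{Nagorko}
A.~Nag\'orko.
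Carrier and nerve theorems in the extension theory.
\emph{Proc. Amer. Math. Soc.}, 135(2):551--558, 2007.

\bibitem{Villani}
C.~Villani.
\emph{Optimal Transport: Old and New}.
Springer, 2009.

\end{thebibliography}

\end{document}
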